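\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\renewcommand{\theenumi}{\roman{enumi}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\newcommand\HS{\mathscr{H}}
\newcommand\qfin{\mathrm{qfin}}
\newcommand\gfin{\mathrm{gfin}}
\newcommand\repr{\mathrm{repr}}
\newcommand\red{\mathrm{red}}
\newcommand\sO{\mathcal{O}}
\newcommand\sF{\mathcal{F}}
\newcommand\sJ{\mathcal{J}}
\newcommand\fm{\mathfrak{m}}
\newcommand\fp{\mathfrak{p}}
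\newcommand\fU{\mathfrak{U}}
\newcommand\fY{\mathfrak{Y}}
\newcommand\fZ{\mathfrak{Z}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\CC{\mathbb{C}}

\begin{document}

\title{Algebraicity of Hilbert stacks with arbitrary stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an algebraic stack with quasi-compact and separated diagonal. We
prove that proper stacks with a representable, generically quasi-finite
morphism to $X$ are parameterized by an algebraic stack. No finiteness
hypothesis on $X$ is needed, and the stabilizers of source and target need not
be affine. The result also holds for every scheme $X$. For quasi-finite
morphisms to a finitely presented stack over a noetherian base, we give a
necessary and sufficient condition for algebraicity.
\end{abstract}

\maketitle

\section*{Introduction}

D.~Rydh proved that the Hilbert functor of points of any separated algebraic
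stack is an algebraic space~\cite[Thm.~4.1]{R11}. Our aim is to extend this to
families of any dimension on non-separated stacks with arbitrary stabilizers.
The ambient moduli problem is the Hilbert stack $\HS_X$ of flat families of
proper stacks $Z$ with a representable morphism $q\colon Z\to X$. The Hilbert
functor of a separated stack is open in the substack $\HS^\qfin_X$ where $q$ is
locally quasi-finite. We consider the larger open substack $\HS^\gfin_X$ where
$q$ is only required to be quasi-finite at the associated points of the fibers.
Our main result is that \emph{$\HS^\gfin_X$ is algebraic for every algebraic
stack $X$ with quasi-compact and separated diagonal},
cf.\ Theorem~\ref{T:main}. Quasi-compactness of the diagonal can be weakened to
\emph{decency}, a condition that every scheme satisfies.

The Hilbert stack of points is algebraic with no hypothesis on
$X$~\cite[Thm.~4.4]{R11}. In contrast, none of our three hypotheses can be
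dropped. If $X$ is of finite presentation over a noetherian scheme, then
\emph{$\HS^\qfin_X$ is algebraic if and only if the open substack of points with
proper stabilizer has separated diagonal}, cf.\ Theorem~\ref{T:criterion}. This
is an analogue, one diagonal higher, of the non-representability results for
non-separated spaces in~\cite{LS} and~\cite[Thm.~1]{HR14}. Algebraicity also
fails without decency, and when $q$ may have one-dimensional generic fibers,
cf.\ Examples~\ref{E:decent} and~\ref{E:curves}. When the diagonal is not
separated we do not determine exactly when $\HS^\gfin_X$ is algebraic, but the
part where $Z$ is an algebraic space still is.

The Hilbert stack goes back to M.~Artin~\cite[App.]{A74}. The algebraicity of
$\HS^\qfin_X$ was known in two cases. The first is that of separated $X$,
by~\cite{Lie} and~\cite[Thm.~9.1]{H17}. The second, due to J.~Hall and
Rydh~\cite[Thm.~2]{HR14}, is that of a quasi-compact and separated diagonal with
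\emph{affine} stabilizers. Finiteness hypotheses were removed
in~\cite{HR15,R23}. Theorem~\ref{T:main} contains both cases. It removes the
restriction on stabilizers, weakens quasi-separatedness, and allows $q$ to
contract substacks and to meet the locus where the stabilizers of $X$ jump in
dimension.

The main step is an existence theorem for formal families,
Theorem~\ref{T:existence}. Its outline follows Artin's proof that Moishezon
spaces are algebraic~\cite[\S7]{A70}, and it uses his theorems on contractions
and dilatations. Tannaka duality is not available when the stabilizers are not
affine~\cite{HR19}. We instead bound the abelian parts of the stabilizers under
specialization. The bound forces $q$ to have affine fibers on residual gerbes,
and this allows us to algebraize one stratum at a time.

For morphisms that are not quasi-finite we also use the formal flattening
theorem in M.~McQuillan's preprint~\cite{McQ}, where formal algebraic spaces are
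algebraized under positivity hypotheses. The results on $\HS^\qfin_X$ do not
depend on it. The main external results are stated in Appendix~\ref{A:cited}.
Algebraic stacks are as in~\cite[App.~A]{R11}, with no implicit separation
assumptions.

\section{The Hilbert stack and its open substacks}

We fix a base scheme $S$ and an algebraic stack $X$ over $S$.

\begin{definition}
A $T$-point of the \emph{Hilbert stack} $\HS_X$ is a proper and flat algebraic
stack $p\colon Z\to T$ of finite presentation together with a representable
$T$-morphism $q\colon Z\to X_T$. Let $Z^\circ\subseteq Z$ be the open substack
where $q$ is locally quasi-finite. Its formation commutes with base change. We
define substacks by the following conditions:
\begin{enumerate}
\item $\HS^\qfin_X$: we have $Z^\circ=Z$;
\item $\HS^\gfin_X$: for all $t\in T$, the fiber $Z^\circ_t$ contains the
associated points of $Z_t$;
\item $\HS^\repr_X$: the stack $Z$ is an algebraic space.
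\end{enumerate}
\end{definition}

The first and the third substack are open~\cite[Prop.~1.9]{R11}. For the second
we use the following standard fact.

\begin{lemma}\label{L:ass}
Let $B$ be a noetherian flat algebra over a noetherian local ring $(A,\fm)$ and
let $\fp$ be an associated prime of $B$. Then every prime minimal over
$\fp+\fm B$ is associated to $B/\fm B$.
\end{lemma}
\begin{proof}
Localize at such a prime. If it is not associated, then it contains a
non-zero-divisor on $B/\fm B$. A power of this element is congruent modulo
$\fm B$ to some $b\in\fp$. By flatness $b$ is a non-zero-divisor on $B$, which
is absurd.
\end{proof}

\begin{proposition}\label{P:open}
The substack $\HS^\gfin_X\subseteq\HS_X$ is open.
\end{proposition}
\begin{proof}
Suppose that $T$ is affine and that the condition holds at $t$. Choose a
quasi-compact open $Z'\subseteq Z^\circ$ with $Z'_t=Z^\circ_t$. It is enough to
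show that the set of $s\in T$ such that $Z'_s$ contains the associated points of
$Z_s$ is open. By a limit argument we can take $T$ noetherian. The set is
constructible~\cite[Tag 05KR]{SP}. To see that it is stable under generization,
we can take $T$ to be the spectrum of a discrete valuation ring. The closure of
an associated point of the generic fiber meets the special fiber by properness.
It then contains an associated point of that fiber by Lemma~\ref{L:ass}.
\end{proof}

\begin{proposition}\label{P:push}
Let $f\colon X'\to X$ be representable and let $f_*\colon\HS_{X'}\to\HS_X$ be
composition with $f$.
\begin{enumerate}
\item If $f$ is affine, then so is $f_*$.
\item If $f$ is \'etale, then $f_*$ is representable and \'etale, and the
inverse image of $\HS^\gfin_X$ is $\HS^\gfin_{X'}$.
\end{enumerate}
\end{proposition}
\begin{proof}
The fiber of $f_*$ over a family $Z\to T$, with $T$ affine, is the Weil
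restriction of $E=Z\times_XX'$ along $Z\to T$. Thus (i)
is~\cite[Thm.~2.3 (i)]{HR15}.

For (ii), choose proper surjections $Z_1\to Z$ and $Z_2\to Z_1\times_ZZ_1$ from
schemes~\cite[Thm.~1.1]{O05}. Sections of an \'etale space descend along proper
surjections~\cite[VIII, 9.1]{SGA4}. Hence the Weil restriction of $E$ is the
equalizer of two maps between the Weil restrictions of $E_{Z_1}$ and $E_{Z_2}$.
These are \'etale algebraic spaces over $T$, by proper base change for sheaves
of sets~\cite[XII, 5.1]{SGA4}. The last assertion is clear.
\end{proof}

\begin{definition}
An algebraic stack $X$ is \emph{decent} if its diagonal is quasi-separated and
every morphism from the spectrum of a field to $X$ is quasi-compact.
\end{definition}

Quasi-separated $S$-stacks are decent. So are all schemes and all locally
separated algebraic spaces~\cite[Tag 088J]{SP}. The next lemma adapts the
argument of~\cite[Tag 03K0]{SP}.

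\begin{lemma}\label{L:decent}
Let $X$ be decent and let $Z$ be a quasi-compact and quasi-separated stack.
Every morphism $Z\to X$ factors through a representable \'etale morphism
$X'\to X$ with $X'$ quasi-compact and quasi-separated.
\end{lemma}
\begin{proof}
Choose a smooth morphism $U\to X$ and a smooth presentation $V\to Z$, with $U$
and $V$ affine, such that $V\to X$ lifts to $U$. The algebraic space
$R=U\times_XU$ is quasi-separated. Choose a symmetric quasi-compact open
$R_1\subseteq R$ containing the unit section and the image of $V\times_ZV$. Let
$R_n\subseteq R$ be the quasi-compact open set of compositions of $n$ arrows of
$R_1$.

Let $U_n\subseteq U$ be the set of points over which $R_n$ and $R_{n+1}$ have
the same fiber for the source map. The $U_n$ are constructible and increasing.
They cover $U$, because the fibers of $R\to U$ are noetherian by decency. By
compactness of the constructible topology, $U_n=U$ for some $n$. Then $R_n$ is
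an open subgroupoid, and we take $X'=[U/R_n]$.
\end{proof}

\section{Specialization of stabilizers}

Let $G$ be a group scheme of finite type over an algebraically closed field $k$.
Then $G^0_\red$ is an extension of an abelian variety by a smooth connected
affine group $G_{\mathrm{aff}}$. Moreover
$G^0_\red=G_{\mathrm{aff}}G_{\mathrm{ant}}$, where $G_{\mathrm{ant}}$ is smooth,
connected, central in $G^0_\red$, and has only constant global
functions~\cite{Br}. Let $\alpha(G)$ be the dimension of the abelian variety.
Thus $G$ is affine if and only if $\alpha(G)=0$, and proper if and only if
$\alpha(G)=\dim G$.

For a point $x$ of a stack with geometric stabilizer $G$, we write
$\alpha(x)=\alpha(G)$ and $\delta(x)=\dim G$. The function $\delta$ is upper
semicontinuous. In this section $X$ is of finite presentation over a noetherian
scheme.

\begin{lemma}\label{L:rank}
If $\xi\in|X|$ specializes to $x$, then $2\alpha(x)\le\alpha(\xi)+\delta(\xi)$.
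\end{lemma}
\begin{proof}
Realize the specialization by a morphism $u\colon\Spec O\to X$, where $O$ is a
complete discrete valuation ring with algebraically closed residue field $k$ and
fraction field $K$. Let $u_n$ be the truncations of $u$ and let $G=\Aut(u)$. Let
$\ell$ be a large prime.

The group $(G_k)_{\mathrm{ant}}$ is an extension of an abelian variety of
dimension $\alpha(x)$ by an $\ell$-divisible group. It therefore contains
$\Gamma=(\ZZ/\ell)^{2\alpha(x)}$. Having no non-constant functions, it acts
trivially on the tangent space $T$ of $X_k$ at $u_0$.

Suppose that we have lifted $\Gamma$ to $\Aut(u_n)$. Then $\Gamma$ acts on the
$T$-torsor of isomorphism classes of liftings of $u_n$. It acts by translations,
hence trivially since $\ell$ is invertible in $k$. So $\Gamma$ lies in the image
of $\Aut(u_{n+1})$. Its inverse image is an extension of $\Gamma$ by a
$k$-vector space, and this extension splits. In the limit we obtain
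$\Gamma\subseteq G(O)$.

The kernel of $G(O)\to G(K)$ is finite. Indeed, every section lifts to a fixed
affine \'etale presentation of $G$, and only finitely many $K$-points of the
presentation lie over the identity. Hence $\Gamma\subseteq G(K)$ for large
$\ell$.

For large $\ell$, the group $\Gamma$ lies in $(G_{\overline K})^0_\red$. Its
image in the abelian quotient has rank at most $2\alpha(\xi)$. The kernel lies
in the affine part $L\subseteq\mathrm{GL}_N$, and in some maximal torus $D$ of
$\mathrm{GL}_N$. The number of components of $L\cap D$ is bounded independently
of $D$. So for large $\ell$ the kernel lies in a subtorus of $L$, and has rank
at most $\dim L=\delta(\xi)-\alpha(\xi)$.
\end{proof}

\begin{corollary}\label{C:rank}
If $\xi$ specializes to $x$, then $\alpha(x)\le\delta(\xi)$. The points with
proper stabilizer form an open substack $X^{\mathrm{pr}}$, on which $\delta$ is
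locally constant.
\end{corollary}
\begin{proof}
We have $\alpha(\xi)\le\delta(\xi)\le\delta(x)$. The lemma thus gives the first
assertion. If $\alpha(x)=\delta(x)$, it also gives
$\alpha(\xi)=\delta(\xi)=\delta(x)$. We conclude since properness of the fibers
of the inertia is a constructible condition.
\end{proof}

\section{Formal stacks and projective coverings}

In this section and the next, $(A,\fm)$ is a complete noetherian local ring. An
\emph{adic ring} is a quotient $R$ of the $\fm$-adic completion of some
$A[x_1,\dots,x_r]$, and we write $R_n=R/\fm^{n+1}R$. Adic rings are
excellent~\cite{KS}. All maximal ideals of an adic domain have the same height,
as one sees by writing $A$ as a quotient of a complete regular local ring.

Let $X$ be of finite presentation over an adic ring $R$, with separated
diagonal.

\begin{definition}
A \emph{formal $X$-stack} $\fZ$ is a system of proper $R_n$-stacks $Z_n$, with
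$Z_n=Z_{n+1}\otimes R_n$, together with compatible representable morphisms
$Z_n\to X$. It is \emph{algebraizable} if it is the completion of a proper
$R$-stack $Z$ with a representable morphism $Z\to X$.
\end{definition}

These morphisms to $X$ are separated, because the diagonal of $X$ is separated.

A \emph{chart} of $\fZ$ is an adic ring $B$ with compatible smooth morphisms
$\Spec B_n\to Z_n$. Charts cover $\fZ$. Smooth morphisms between charts induce
regular ring homomorphisms~\cite{An}. Hence constructions that commute with
regular base change, such as radicals and normalization, make sense on $\fZ$.

A morphism $\fZ'\to\fZ$ is \emph{projective} if it is a closed immersion into
$\mathbb{P}(\mathcal E)$ for a coherent sheaf $\mathcal E$ on $\fZ$. Over a chart
$B$ it is the completion of a projective $B$-scheme $Z'_B$. It is a
\emph{projective covering} if every $Z'_B\to\Spec B$ is surjective.

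\begin{remark}\label{R:gaga}
We will use the following facts freely.
\begin{enumerate}
\item A formal stack that is projective over an algebraizable one is
algebraizable, by Theorem~\ref{A:gaga}.
\item Let $Z$ be an $X$-stack that is proper over $R$, and let $Y\to X$ be
representable, separated and of finite type. Compatible $X$-morphisms
$Z_n\to Y$ come from a unique $X$-morphism $Z\to Y$: apply
Theorem~\ref{A:gaga} to their graphs in $Z\times_XY$. In particular,
algebraizations are unique up to unique isomorphism.
\item Let $Z\to X$ be representable and of finite type, and let $U\to Z$ be a
proper surjection with $U$ proper over $R$. Then $Z$ is proper over $R$. Indeed,
$Z$ and its diagonal are universally closed, and the diagonal is separated.
\end{enumerate}
\end{remark}

\begin{lemma}\label{L:flat}
Let $\fU\to\fZ$ be a faithfully flat morphism of formal $X$-stacks. If $\fU$ is
algebraizable, then so is $\fZ$.
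\end{lemma}
\begin{proof}
Let $U$ algebraize $\fU$. The formal stack $\fU\times_\fZ\fU$ is proper, and it
is closed in the completion of the separated stack $U\times_XU$. So it comes
from a proper closed substack $N\subseteq U\times_XU$. By uniqueness $N$ is an
equivalence relation. Its projections are flat, by the local criterion of
flatness and properness. The quotient $U/N$ is representable over
$X$~\cite[Tag 04S6]{SP}. It is proper over $R$ and its completion is $\fZ$.
\end{proof}

In the rest of this section $R=A$. For formal algebraic spaces, the next lemma
appears in~\cite{McQ}.

\begin{lemma}\label{L:nil}
If $\fZ_\red$ is algebraizable, then so is $\fZ$.
\end{lemma}
\begin{proof}
By induction we can assume that $\fZ$ is a square-zero extension of the
completion of a proper stack $Y$ by the completion of a coherent sheaf $M$. The
ideal $M_n$ of $Y_n\subseteq Z_n$ is a quotient of $M$. By Artin--Rees the
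pro-systems $(M_n)$ and $(M/\fm^nM)$ are isomorphic. The sheaves of rings
$\sO_Y\times_{\sO_{Y_n}}\sO_{Z_n}$ define compatible $X$-extensions of $Y$ by
$M_n$.

Such extensions are classified by $\Ext^1(L_{Y/X},M_n)$ and have automorphism
group $\Ext^0(L_{Y/X},M_n)$~\cite[Thm.~1.1]{O06b}. These modules have finite
length, so they satisfy the Mittag-Leffler condition. By Artin--Rees and the
theorem on formal functions, their limits are the modules $\Ext^i(L_{Y/X},M)$.
Hence the system is induced by an $X$-extension $Z$ of $Y$ by $M$. The resulting
map $\fZ\to\widehat Z$ is a morphism of extensions of $\widehat Y$ by
$\widehat M$, and thus an isomorphism.
\end{proof}

\begin{lemma}\label{L:contract}
Let $\fZ'\to\fZ$ be projective. Let $\sJ\subseteq\sO_\fZ$ be a coherent ideal
such that every $Z'_B\to\Spec B$ is an isomorphism outside $V(\sJ B)$. If $\fZ'$
and all the closed substacks $V(\sJ^m)\subseteq\fZ$ are algebraizable, then so
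is $\fZ$.
\end{lemma}
\begin{proof}
Let $Z'$ and $W_m$ be the algebraizations, and let $W'_m\subseteq Z'$ algebraize
the inverse image of $V(\sJ^m)$. The $W_m$ form a chain of closed immersions in
which $W_m$ is cut out by $J^m$, where $J$ is the ideal of $W_1$. We have a
compatible system of projective morphisms $W'_m\to W_m$.

Let $C$ be a $J$-adically complete ring with compatible smooth morphisms
$\Spec(C/J^m)\to W_m$. Over $C$, the system is the completion of a projective
morphism $Y\to\Spec C$. We claim that this morphism is an isomorphism outside
$V(J)$.

Let $N\subseteq\Spec C$ be the closure of the set of points outside $V(J)$ near
which it is not an isomorphism. The formation of $N$ commutes with flat base
change, so the sets $N\cap V(J)$ descend to a closed subset of $W_1$. Suppose
that this subset is non-empty. As $W_1$ is proper, for some $C$ the set $N$
contains a closed point $c$ of $V(J+\fm C)$. After a finite \'etale extension of
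$\widehat C_c$, the morphism $\Spf\widehat C_c\to\fZ$ lifts to a chart $B$. Then
$Y\otimes\widehat C_c=Z'_B\otimes_B\widehat C_c$ is an isomorphism outside
$V(J)$, so $c\notin N$ by flatness. This contradiction shows that $N\cap V(J)$
is empty. Since $J$ lies in the Jacobson radical of $C$, the claim follows.

Let $U\to X$ be smooth with $U$ affine. By the claim,
$\varinjlim(W'_m)_U\to\varinjlim(W_m)_U$ is a formal modification.
Theorem~\ref{A:contract} gives a contraction $Z'_U\to Z_U$. Contractions are
unique and stable under base change, so the $Z_U$ descend to a stack $Z$ that is
representable over $X$. It is proper over $A$, as $Z'\amalg W_1\to Z$ is a proper
surjection. Locally on $X$, both $Z\otimes A_n$ and $Z_n$ are contractions of
$Z'_n$ for the same formal modification. They are therefore canonically
isomorphic.
\end{proof}

\begin{proposition}\label{P:descent}
Let $\fZ'\to\fZ$ be a projective covering of formal $X$-stacks. If $\fZ'$ is
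algebraizable, then so is $\fZ$.
\end{proposition}
\begin{proof}
The hypothesis passes to closed substacks. By noetherian induction we can
assume that every closed substack other than $\fZ$ is algebraizable. By
Lemma~\ref{L:nil} we can assume that $\fZ$ is reduced and non-empty.

Let $\Phi\ne0$ be the Hilbert polynomial of $Z'_B$ at a generic point of some
chart $B$. The relative Hilbert scheme $\fZ_1=\mathrm{Hilb}^\Phi(\fZ'/\fZ)$ is
projective over $\fZ$. Its universal family is projective over $\fZ'$ and
faithfully flat over $\fZ_1$. Hence $\fZ_1$ is algebraizable by
Lemma~\ref{L:flat}.

On each chart, take the reduced complement of the largest open set over which
$(Z_1)_B\to\Spec B$ is an isomorphism. This defines a coherent ideal $\sJ$. It is
non-zero by generic flatness at the chosen point. As $\fZ$ is reduced, all its
powers are non-zero, and Lemma~\ref{L:contract} applies.
\end{proof}

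\section{The existence theorem}

Dimensions of stacks are taken in the usual sense, so that
$\dim\mathrm BG=-\dim G$. In a stack of finite presentation over a field, the
closure of a point $x$ has dimension at least $-\delta(x)$. So if $\delta$ is
constantly $g$ and the dimension is at most $-g$, then the underlying space is
finite and discrete.

\begin{proposition}\label{P:polarized}
Let $X$ be of finite presentation over $A$ with separated diagonal, and let
$\fZ$ be a formal $X$-stack. Suppose that $\alpha\le g$ on $X$ and $\delta=g$ on
$Z_0$. Suppose also that there are a projective $A$-scheme $P$ and a morphism
$\fZ\to\widehat P$ such that the fibers of $Z_0\to P$ have dimension at most
$-g$. Then $\fZ$ is algebraizable.
\end{proposition}
\begin{proof}
By noetherian induction on $|P|$, we can assume that $\fZ\times_PD$ is
algebraizable for every closed subscheme $D$ with $|D|\ne|P|$. We regard $\fZ$
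as a formal stack over $Y=X\times_AP$. We will replace $Y$ twice by an affine
$Y$-stack of finite type. By Remark~\ref{R:gaga}~(ii) this does not affect
algebraizability.

\smallskip
\emph{Step 1: local algebraization.}
An \'etale chart $R$ of $\widehat P$ gives a flat morphism $\Spec R\to P$. Call
$R$ \emph{small} if the restriction $\fZ_R$ has an algebraization $Z^R\to Y_R$
whose fibers over $R$ are finite and discrete. We show that every closed point
$w\in P$ lies in a small chart.

Let $z\in|Z_0|$ be one of the finitely many points over $w$, with residual gerbe
$\mathcal G_z$. Let $U\to Y$ be a smooth affine presentation. Choose a chart $B$
of $\fZ$ that lifts to $U$, and a closed point $b\in\Spec B_0$ over $z$. The
closed subscheme $\Spec B_0\times_{Z_0}\mathcal G_z$ is regular. Divide $B$ by
lifts of a regular system of parameters of this scheme at $b$. By the slicing
criterion~\cite[IV, 11.3.8]{EGA}, the morphisms $\Spec B_n\to Z_n$ are then flat
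on a neighborhood of $b$ that does not depend on $n$. Moreover, $b$ is now
isolated in its fiber over $P$.

Over an \'etale neighborhood of $w$, a neighborhood of $b$ becomes
finite~\cite[IV, 18.12.1]{EGA}. Take the disjoint union over all $z$ and shrink
the neighborhood of $w$. We obtain a chart $R$, a finite $R$-algebra $B$ with a
morphism $\Spec B\to Y_R$, and a faithfully flat morphism $\Spf B\to\fZ_R$.
Lemma~\ref{L:flat} gives $Z^R$. Its fibers are finite and discrete because
$\Spec B\to Z^R$ is faithfully flat.

From now on $R$ is a small chart covering $\widehat P$, so that $\Spec R\to P$
is faithfully flat, and $R'$ is a variable small chart. The stacks $Z^{R'}$ are
compatible with base change, by uniqueness. We write $q$ for their morphisms to
$Y$. They have $\delta=g$ everywhere by Corollary~\ref{C:rank}.

\smallskip
\emph{Step 2: generic algebraization.}
Let $\eta$ be a generic point of $P$. Let $L$ be the product of the local rings
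of $R$ at its minimal primes over $\eta$. We claim that $Z^L\to Y_L$ is
quasi-affine.

Let $H\subseteq G$ be the stabilizers of a geometric point of $Z^L$ and of its
image. Then $H^0_\red$ is an abelian variety of dimension $g\ge\alpha(G)$. It
follows that $G^0_\red=G_{\mathrm{aff}}H^0_\red$, so $G/H$ is affine. Each
connected component of $Z^L$ has a single point, and its image $y$ is locally
closed in $Y_L$. Up to nilpotents, the geometric fiber of the component over $y$
is a finite disjoint union of such quotients $G/H$. The component is therefore
affine over an open substack in which $y$ is closed. This proves the claim.

For a coherent sheaf $\sF$ on $Y$, the finite $R'$-modules
$\Hom(q^*\sF,\sO_{Z^{R'}})$ commute with flat base change. They define a
coherent sheaf on $\widehat P$, and hence a coherent sheaf $E(\sF)$ on $P$.
Evaluation gives compatible lifts of all $Z^{R'}\to Y$, and thus of $\fZ\to Y$,
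to
\[
Y'=\Spec_Y\Sym\bigl(\sF\otimes_{\sO_P}E(\sF)\bigr).
\]
By the claim, some coherent subsheaf $\sF_1$ of the push-forward of $\sO_{Z^L}$
to $Y_L$ defines an immersion $Z^L\to\Spec\Sym\sF_1$. As $Y_L\to Y$ is affine,
every coherent sheaf on $Y_L$ is a quotient of $\sF_L$ for some coherent $\sF$
on $Y$. Choose $\sF$ in this way for $\sF_1$ and replace $Y$ by $Y'$. Then
$Z^L\to Y_L$ is an immersion.

Let $I\subseteq\sO_{Y_L}$ be the ideal of its schematic image, and choose a new
$\sF$ with a surjection $\sF_L\to I$. Let $M$ be the push-forward of
$\mathcal{H}om(\sF,\sO_Y)$ to $P$. Pull-back along $q$ gives compatible maps
$M\otimes R'\to E(\sF)\otimes R'$. They come from a map $M\to E(\sF)$, by
Theorem~\ref{A:gaga} applied to the coherent subsheaves of $M$. Let $M_0$ be its
kernel and let $I'$ be the image of $\sF\otimes M_0\to\sO_Y$. Then $I'$ vanishes
on every $Z^{R'}$. By flat base change, $M_0\otimes L$ consists of all the maps
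$\sF_L\to\sO_{Y_L}$ with image in $I$. Hence $I'_L=I$. We replace $Y$ by $V(I')$,
so that $Z^L\to Y_L$ is a dense open immersion.

The complement of $Z^L$ in $Y_L$ has dimension less than $-g$, so $\delta>g$
there. Thus $Z^L=Y^\circ_L$, where $Y^\circ\subseteq Y$ is the open substack on
which $\delta\le g$. Consider the largest open subset of $\Spec R'$ over which
$Z^{R'}\to Y_{R'}$ is an open immersion with image $Y^\circ_{R'}$. Its formation
commutes with flat base change. The reduced complements thus come from a closed
subscheme $D\subseteq P$, and we have shown that $\eta\notin D$.

\smallskip
\emph{Step 3: dilatation.}
Let $D_m$ be the infinitesimal neighborhoods of $D$. By induction
$\fZ\times_PD_m$ has an algebraization $W_m\to Y$. By uniqueness we have
$W_m=W_{m+1}\times_PD_m$ and $(W_m)_R=Z^R\times_PD_m$.

Consider the morphism from $W=\varinjlim W_m$ to the completion of $Y$ along $D$.
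After the faithfully flat base change $\Spec R\to P$, it becomes the completion
of $Z^R\to Y_R$, which is \'etale outside $D$. It is therefore rig-\'etale.
Theorem~\ref{A:dilate} gives a representable morphism $\widetilde Z\to Y$,
locally of finite type, which is an isomorphism outside $D$ and has completion
$W$.

The projection $\widetilde Z\times_YZ^R\to Z^R$ is an isomorphism outside $D$,
and its completion along $D$ has a canonical section. By Theorem~\ref{A:dilate}
this section is algebraic. We obtain a morphism $j\colon Z^R\to\widetilde Z_R$.
It is an isomorphism over every $D_m$ and an open immersion outside $D$. Hence
$j$ is \'etale and radicial, that is, an open immersion.

The image of $j$ is the inverse image of the subset
\[
Z=|\widetilde Z_D|\cup|Y^\circ_{P\smallsetminus D}|\subseteq|\widetilde Z|.
\]
By faithfully flat descent, $Z$ is an open substack of $\widetilde Z$ and is
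proper over $P$. The same construction gives compatible isomorphisms
$Z^{R'}\cong Z_{R'}$ for all small charts. Their completions glue to an
isomorphism $\fZ\cong\widehat Z$.
\end{proof}

\begin{theorem}\label{T:existence}
Let $X$ be of finite presentation over $A$, and let $\fZ=(Z_n\to X)$ be a
compatible system of objects of $\HS^\gfin_X(A_n)$. Suppose that the diagonal of
$X$ is separated or that $Z_0$ is an algebraic space. Then the system comes from
an object of $\HS^\gfin_X(A)$.
\end{theorem}
\begin{proof}
We can assume that $Z_0$ is connected. By Corollary~\ref{C:rank}, $\delta$ has a
constant value $g$ on $Z_0$. The quasi-finite locus $Z_0^\circ$ maps to points of
$X$ with $\alpha=\delta=g$. By Lemma~\ref{L:ass}, $Z_n^\circ$ is schematically
dense in $Z_n$. We can thus replace $X$ by the schematic closure of the open
substack where $\delta\le g$. Corollary~\ref{C:rank} then gives $\alpha\le g$ on
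$X$.

Let $\fY$ be a connected component of the normalization of $\fZ_\red$. By
Lemma~\ref{L:ass}, applied to the minimal primes of the charts of $\fZ$, the
morphism $Y_0\to X$ is quasi-finite at some point. We use charts $B$ of $\fY$
that are domains and lift to a smooth affine presentation of $X$. Each gives a
morphism $\Spec B\to X$. As $\fY$ is connected, the generic points of all these
charts have the same image $\xi$. So $\fY$ maps to the integral closed substack
$X'$ with generic point $\xi$. Since $X'$ has a point with $\alpha=g$, we have
$\delta(\xi)\ge g$.

A dense open substack of $X'$ is a gerbe over an affine
scheme~\cite[Tag 06RC]{SP}. Let $P$ be an integral projective compactification
of this scheme, and let $X''\subseteq X'\times_AP$ be the closure of the graph.
After blowing up $P$ we can assume that $X''\to P$ is flat,
by~\cite[Thm.~5.2.2]{RG} applied to a smooth presentation. Its fibers then have
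dimension at most $-\delta(\xi)\le-g$.

Let $\fY'\subseteq\fY\times_{X'}X''$ be the strict transform: on a chart, $Y'_B$
is the closure of the generic fiber over $B$. Each $Y'_B\to\Spec B$ is
birational, so $\fY'\to\fY$ is a projective covering. We have $\delta=g$ on
$Y'_0$, since $Y'_0$ is finite over $Z_0\times P$. The fibers of $Y'_0\to P$ have
dimension at most $-g$ at all points over $Z_0^\circ$. If $Z_0^\circ=Z_0$, this
bound holds everywhere.

Otherwise, we blow up $P$ further so that $\fY'\to\widehat P$ becomes flat, using
Theorem~\ref{A:flatten}. By the dimension formula, the local rings of $Y'_B$ and
of $P$ at closed points have dimensions $\dim B$ and $\dim P$. Let $e_B$ be the
relative dimension of the chart $B$. By flatness, the fibers of $Y'_0\to P$ have
dimension $\dim B-e_B-\dim P$ at the images of the closed points of $Y'_B$. This
number is independent of $B$, because $\fY$ is connected. So again the bound
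holds everywhere.

Suppose that $X$ has separated diagonal. Then $\fY'$ is algebraizable by
Proposition~\ref{P:polarized}. By Proposition~\ref{P:descent}, so is each $\fY$,
and then so is $\fZ$.

Suppose instead that $Z_0$ is an algebraic space, so that $g=0$. The same two
propositions, with $\Spec A$ in place of $X$, algebraize $\fZ$ to a proper
algebraic space $Z$. Since $\alpha=0$ on $X$, the morphism to $X$ is algebraic by
Theorem~\ref{A:tannaka}.

In both cases $Z$ is flat over $A$ by the local criterion, and it lies in
$\HS^\gfin_X$ by Proposition~\ref{P:open}.
\end{proof}

\section{Algebraicity of the Hilbert stack}

\begin{theorem}\label{T:main}
Let $X$ be a decent algebraic stack over $S$, for example a quasi-separated
stack or an arbitrary scheme.
\begin{enumerate}
\item If the diagonal of $X$ is separated, then $\HS^\gfin_X$ is algebraic. In
particular, $\HS^\qfin_X$ is algebraic.
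\item In general, $\HS^\gfin_X\cap\HS^\repr_X$ is algebraic.
\end{enumerate}
\end{theorem}
\begin{proof}
We prove both statements together. We can assume that $S$ is affine.

First let $S=\Spec\ZZ$ and let $X$ be of finite presentation. We use Hall's form
of Artin's criterion~\cite[Thm.~A]{H17}. It asks for a limit-preserving and
homogeneous stack, with coherent automorphism, deformation and obstruction
functors, for which formal objects are uniquely effective.

All conditions except the last are verified in~\cite[\S9]{H17} for proper flat
families of representable morphisms, without separation hypotheses on $X$,
cf.~\cite{HR14}. They pass to open substacks. Explicitly, the automorphisms and
deformations of a family are given by $\Ext^i(L_{Z/X_T},p^*(-))$ for $i=0,1$.
There is a two-step obstruction theory with values in
\[
\Hom\bigl(q^*\mathcal{T}or_1^S(\sO_X,\sO_T),p^*(-)\bigr)
\quad\text{and}\quad
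\Ext^2\bigl(L_{Z/X_T},p^*(-)\bigr).
\]
These functors are coherent because $p$ is proper and flat~\cite[Thm.~C]{H14}.

Formal objects are effective by Theorem~\ref{T:existence}. Isomorphisms between
them algebraize uniquely: in case (i) by Remark~\ref{R:gaga}~(ii), and in case
(ii) by Theorem~\ref{A:tannaka}, applied to the algebraic spaces $Z$ and to the
Isom-space of two morphisms $Z\to X$. This settles the finitely presented case.

Next let $X$ be quasi-compact and quasi-separated. Write
$X=\varprojlim X_\lambda$ as in Theorem~\ref{A:approx}. The morphisms
$\rho_\lambda\colon\HS_X\to\HS_{X_\lambda}\times S$ are affine by
Proposition~\ref{P:push}. The open substacks
$\rho_\lambda^{-1}(\HS^\gfin_{X_\lambda}\times S)$ are contained in
$\HS^\gfin_X$, and it is enough to show that they cover it.

Let $Z$ be a family over a field $k$. The stacks $Z\times_{(X_\lambda)_k}Z$ are
noetherian, and they form an inverse system of closed immersions with limit
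$Z\times_{X_k}Z$. The system is therefore eventually constant. The quasi-finite
locus of $Z\to X_k$ can be read off from the projection $Z\times_{X_k}Z\to Z$
along the diagonal. So it equals the quasi-finite locus of $Z\to(X_\lambda)_k$
for large $\lambda$, as required.

Finally let $X$ be decent. Consider the representable \'etale morphisms
$X'\to X$ with $X'$ quasi-compact and quasi-separated. If $X$ has separated
diagonal, then so has $X'$. The morphisms $\HS^\gfin_{X'}\to\HS^\gfin_X$ are
representable and \'etale by Proposition~\ref{P:push}, and jointly surjective by
Lemma~\ref{L:decent}. The theorem follows.
\end{proof}

\section{Non-algebraic Hilbert stacks}

Let $O$ be a complete discrete valuation ring with algebraically closed residue
field and truncations $O_n$. A compatible system of $O_n$-points of an algebraic
stack comes from an $O$-point, as one sees by lifting to a smooth presentation.
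For an algebraic space this $O$-point is unique.

\begin{theorem}\label{T:criterion}
Let $X$ be of finite presentation over a noetherian scheme. Then $\HS^\qfin_X$
is algebraic if and only if $X^{\mathrm{pr}}$ has separated diagonal.
\end{theorem}
\begin{proof}
For a family in $\HS^\qfin_X$, the stabilizers of $Z$ are proper and have finite
index in those of $X$. Hence $\HS^\qfin_X=\HS^\qfin_{X^{\mathrm{pr}}}$, and the
condition is sufficient by Theorem~\ref{T:main}.

Suppose that the condition fails. By the valuative criterion there are a ring
$O$ as above, a point $x\in X^{\mathrm{pr}}(O)$, and an automorphism
$\sigma\ne1$ of $x$ that is generically trivial. Let $G\subseteq\Aut(x)$ be the
schematic closure of the generic fiber. It is a flat subgroup containing
$\sigma$. Its special fiber is proper, and has finite index in that of $\Aut(x)$
by Corollary~\ref{C:rank}. So the morphisms $\mathrm BG_{O_n}\to X_{O_n}$ form a
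compatible system in $\HS^\qfin_X$.

If $\HS^\qfin_X$ is algebraic, this system comes from a family
$q\colon Z\to X_O$. The trivial torsors give a point $z\in Z(O)$ with
$q(z)\cong x$. The truncations of $\sigma$ give an automorphism $\tau$ of $z$
with $q(\tau)=\sigma$. As $q$ is representable, $\tau$ is generically trivial.
As $Z$ is separated, $\tau=1$. This contradicts $\sigma\ne1$.
\end{proof}

In the following examples $E$ is an elliptic curve over $\CC$ and $O=\CC[[t]]$.

\begin{example}\label{E:decent}
Decency cannot be omitted. We use a nodal degeneration, as in B.~Bhatt's
non-algebraic Hom-stack~\cite{Bh}. Let $X$ be the algebraic space $E/\ZZ$, where
$\ZZ$ acts by translation by a non-torsion point $a$. Identifying $0$ and $a$ in
$E$ gives a nodal curve $Z_0$ with a locally quasi-finite morphism to $X$. The
$\ZZ$-torsor $Z_0\times_XE$ is an infinite chain of copies of $E$, and hence is
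non-trivial.

The morphism $Z_0\to X$ is \'etale away from the node, so its deformations are
those of the local equation $y^2=x^2$, where $x$ is a coordinate on $X$. Take the
formal deformation $y^2=x^2+t$. An algebraization $Z\to X_O$ would be regular.
But $\ZZ$-torsors on a normal noetherian scheme are trivial. Thus $\HS^\qfin_X$
is not algebraic.
\end{example}

\begin{example}\label{E:curves}
Generic fibers of dimension one cannot be allowed. This is the formal version of
a classical non-algebraic torus. Take $X=E$ and $0\ne v\in H^1(X,\sO_X)$. The
class $\exp(tv)$ defines compatible $E$-torsors $Z_n\to X_{O_n}$. The class of
$Z_1$ has infinite order. Indeed, $H^1(X,\sO_X)\to H^1(X_{O_1},E)$ is injective,
because every morphism $X\to E$ extends to $X_{O_1}$.

An algebraization $Z\to X_O$ would be regular. Its generic fiber over $O$ would
be a smooth proper surface, hence projective. Thus $Z$ would carry a line bundle
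of some degree $N>0$ on the fibers over $X_O$, and $N$ would kill the class of
$Z_1$. So no open substack of $\HS_X$ containing $Z_0=X\times E$ is algebraic.
\end{example}

\appendix
\section{Formal geometry and approximation}\label{A:cited}

\begin{theorem}[{\cite[Thm.~1.4]{O05}, \cite[App.~A]{O06a}}]\label{A:gaga}
Let $Z$ be a separated stack of finite type over an adic ring. Completion is an
equivalence between coherent sheaves with proper support on $Z$ and on
$\widehat Z$.
\end{theorem}

An adic morphism, locally of finite type, of locally noetherian formal algebraic
spaces is \emph{rig-\'etale} if locally the cohomology of its completed naive
cotangent complex is killed by an ideal of definition. This can be checked after
faithfully flat noetherian base change. It is a \emph{formal modification} if
moreover it is proper, and it and its diagonal are rig-surjective. These
conditions are \'etale-local on the target.

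The completion along a closed subset $T$ of a finite type morphism that is
\'etale outside $T$ is rig-\'etale. The completion of a proper morphism that is
an isomorphism outside $T$ is a formal modification~\cite[Tag 0GDM]{SP}. The next
two theorems are due to Artin~\cite{A70}; we use the more general forms
in~\cite{SP}.

\begin{theorem}[{\cite[Tag 0ARB]{SP}}]\label{A:dilate}
Let $T$ be a closed subset of a locally noetherian algebraic space $Y$.
Completion along $T$ is an equivalence from the category of $Y$-spaces that are
locally of finite type and map isomorphically to $Y$ outside $T$, to the
category of formal algebraic spaces that are rig-\'etale over $Y_{/T}$.
\end{theorem}

By smooth descent, the same holds for representable morphisms to a noetherian
stack $Y$.

\begin{theorem}[{\cite[Tags 0GIB, 0GI2]{SP}}]\label{A:contract}
Let $U$ be an excellent scheme, let $Z'$ be a separated algebraic space of finite
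type over $U$, and let $T'\subseteq|Z'|$ be closed. Let $Z'_{/T'}\to W$ be a
formal modification, with $W$ separated and $W_\red$ of finite type over $U$. It
is the completion, along a closed subset $T\subseteq|Z|$, of a proper morphism
$Z'\to Z$ of algebraic spaces of finite type over $U$ that is an isomorphism
outside $T$. These data are unique up to unique isomorphism.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.2]{McQ}}]\label{A:flatten}
Let $P$ be an integral projective $A$-scheme and let $\fY\to\widehat P$ be a
proper adic morphism of formal algebraic stacks. There is a sequence of blow-ups
$P'\to P$ in non-zero ideals such that the strict transform of $\fY$ is flat over
$\widehat{P'}$.
\end{theorem}

The hypothesis on the base in~\cite{McQ} holds because adic rings are excellent.
The formal centers constructed there are algebraic by Theorem~\ref{A:gaga}.

\begin{theorem}[{\cite[Thm.~1.1 and \S1]{HR19}}]\label{A:tannaka}
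Let $Z$ be proper over $A$ and let $X$ be a noetherian stack with affine
stabilizers. Then $\Hom(Z,X)\to\varprojlim\Hom(Z_n,X)$ is an equivalence.
\end{theorem}

\begin{theorem}[{\cite[Thm.~A]{R23}, \cite[Thm.~C]{R15}}]\label{A:approx}
A quasi-compact and quasi-separated algebraic stack $X$ is the limit of an
inverse system of stacks $X_\lambda$ of finite presentation over $\ZZ$ with
affine transition maps. If $X$ has separated diagonal, then so has $X_\lambda$
for large $\lambda$.
\end{theorem}

\end{document}
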